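\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbf{E}\,}
\renewcommand{\Pr}{\mathbf{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eqinlaw}{\stackrel{\mathcal L}{=}}
\newcommand{\hV}{\widehat V}
\newcommand{\hW}{\widehat W}
\newcommand{\cF}{\mathcal F}

\begin{document}

\begin{flushleft}
{\LARGE\bf The space requirement of $m$-ary search trees: exact rates of approximation for $m\ge 27$}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
For $m\ge27$, the centered space requirement of a random $m$-ary search tree on $n$ keys is approximated by $2\Re[n^{\lambda_2}\Lambda]$. Fill and Kapur identified the law of $\Lambda$ by showing that the $d_2$-error of this approximation is $o(n^{\Re\lambda_2})$. We find the optimal exponent, and the leading term of the error, in every metric $d_p$ with $p<\infty$. The exponent is $1-\Re\lambda_2$ for $27\le m\le72$ and $\Re\lambda_4$ for $m\ge73$, where the $\lambda_j$ are the characteristic roots. We also obtain the optimal Kolmogorov rate and a local limit theorem with optimal error.

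\section{Introduction}

An \emph{$m$-ary search tree} stores a sequence of distinct keys in nodes of capacity $m-1$. The root receives the first $m-1$ keys. Once full, it acquires $m$ empty children, one for each interval into which its keys cut the line. Later keys are passed to the appropriate child and treated there in the same way. The \emph{space requirement} $X_n$ is the number of nodes, empty ones included, after $n$ insertions. We work in the \emph{random permutation model}, in which all orders of arrival are equally likely. See~\cite{Mah} for background.

For $3\le m\le26$ the space requirement is asymptotically normal~\cite{MP,LM}, and Hwang~\cite{Hw} obtained rates of convergence and local limit theorems. For $m\ge27$ there is no limit law~\cite{CH}. Instead, as Chauvin and Pouyanne~\cite{CP} showed (see also~\cite{J04}), the fluctuations oscillate with a random complex amplitude $\Lambda$. Fill and Kapur~\cite{FK} characterized the law of $\Lambda$ by a fixed-point equation. Chauvin, Liu and Pouyanne~\cite{CLP} deduced that it has a density and full support, and Leckey~\cite{Le} gave a general smoothness theorem for such equations. M\"uller~\cite{Mu} proved that a Gaussian fluctuation remains when all terms larger than $\sqrt n$ are subtracted; see~\cite{KKM} for multitype branching processes.

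A pathwise comparison of $X_n$ with its approximation therefore cannot get below $\sqrt n$. We show that the \emph{distributions} can be much closer, and we determine how close. Janson~\cite{J20} established this phenomenon for the classical P\'olya urn, using its explicit distribution. Related work on two-color models includes the rates of Kuntschik and Neininger~\cite{KN} and the local limit theorems for the elephant random walk in~\cite{TV,MT}.

\section{Summary}

Fix $m\ge27$ and put $H:=\frac12+\dots+\frac1m$. List the roots of
\[
\phi(z):=(z+1)\cdots(z+m-1)-m!
\]
as $1=\lambda_1,\lambda_2,\dots,\lambda_{m-1}$ by decreasing real part, each root in the upper half-plane preceding its conjugate. Write $\lambda_2=\sigma+i\tau$ and $\lambda_4=\sigma_4+i\tau_4$. It is known that $\frac12<\sigma<1$~\cite{Mah}. Set
\[
V_n:=X_n-\frac{n+1}{H},\qquad \hV_n:=2\Re[n^{\lambda_2}\Lambda].
\]
The theorem of~\cite{FK} states that $d_2(V_n,\hV_n)=o(n^\sigma)$ and that
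\begin{equation}\label{fix}
\Lambda\eqinlaw\sum_{k=1}^mS_k^{\lambda_2}\Lambda_k .
\end{equation}
Here $d_p$ is the least $L^p$-distance over all couplings, $\mathbf S=(S_1,\dots,S_m)$ is uniform on the unit simplex, and the $\Lambda_k$ are copies of $\Lambda$, independent of each other and of $\mathbf S$. A remark in~\cite{FK} improves the bound to $O(n^{\sigma_4}+n^{\sigma-1/8}\log^{1/4}n)$ and suggests that $n^{\sigma_4}$ is the true rate for $m\ge1044$.

To state our results, let
\[
\kappa:=\max(1-\sigma,\sigma_4),\quad c_j:=\frac{m!}{\lambda_j\phi'(\lambda_j)},\quad
\gamma_n(z):=\binom{n+z}{n},\quad \mu_j:=\frac{c_j}{\Gamma(1+\lambda_j)}\ \ (j=2,4).
\]
For $|\zeta|=1$ let $Y_\zeta:=2\Re[\zeta\Lambda]$, with density $f_\zeta$. The two relevant phases are $\zeta_n:=n^{i\tau}$ and $\omega_n:=n^{i\tau_4}$; note that $\hV_n=n^\sigma Y_{\zeta_n}$. For a random variable $G$ with smooth density $f$ put
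\[
I_p(G):=\|(f'/f)(G)\|_p ,
\]
so that $I_2^2$ is the Fisher information.

The leading error is described by a function $h=h_{\zeta,\omega}$, where $|\zeta|=|\omega|=1$. For $m\le72$ it is $h:=-\frac12\beta f_\zeta'$, where
\begin{equation}\label{beta}
H\beta:=(m-1)\sum_{j,l\ge2}\frac{c_jc_l}{1-\lambda_j-\lambda_l}+\frac{m-1}{H^2}-\frac1H-\frac m{m-1}.
\end{equation}
For $m\ge73$ it is $h(x):=\frac1{2\pi}\int e^{-itx}\chi(t)\,dt$, where
\begin{equation}\label{chi}
\chi(t):=\lim_{\ell\to\infty}\E\bigl[2\Re(\mu_4\omega M_\ell)\,e^{itY_\zeta}\bigr],\qquad
M_\ell:=\sum_{i=0}^{m-2}\frac{\gamma_i(\lambda_4)}{\gamma_\ell(\lambda_4)}N_\ell^{(i)},
\end{equation}
and $N_\ell^{(i)}$ counts the nodes holding $i$ keys after $\ell$ insertions. The proofs show that these objects are well defined.

\begin{theorem}\label{main}
For every $m\ge27$ and $1\le p<\infty$,
\[
d_p(V_n,\hV_n)=O(n^\kappa),
\]
and $O$ cannot be replaced by $o$. More precisely:

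\noindent{\rm(a)} If $27\le m\le72$, then $\kappa=1-\sigma$, $\beta\ne0$, and
\[
d_p(V_n,\hV_n)\sim\tfrac12|\beta|\,I_p(Y_{\zeta_n})\,n^{1-\sigma}.
\]
The function $\zeta\mapsto I_p(Y_\zeta)$ is finite, positive and continuous.

\noindent{\rm(b)} If $m\ge73$, then $\kappa=\sigma_4$. If $n\to\infty$ in such a way that $(\zeta_n,\omega_n)\to(\zeta,\omega)$, then
\[
n^{-\sigma_4}d_p(V_n,\hV_n)\to\|(h/f_\zeta)(Y_\zeta)\|_p\ \ge\ 2|\Re(\mu_4\omega)|.
\]
\end{theorem}

\begin{theorem}\label{local}
For every $m\ge27$, the quantities
\[
\sup_x\bigl|\Pr[V_n\le x]-\Pr[\hV_n\le x]\bigr|,\qquad
\sup_{k\equiv1\ (\mathrm{mod}\ m)}\Bigl|\frac{n^\sigma}m\Pr[X_n=k]-f_{\zeta_n}\Bigl(\frac{k-(n+1)/H}{n^\sigma}\Bigr)\Bigr|
\]
are $O(n^{\kappa-\sigma})$, and neither is $o(n^{\kappa-\sigma})$. When $(\zeta_n,\omega_n)\to(\zeta,\omega)$, their ratios to $n^{\kappa-\sigma}$ tend to $\sup|h|$ and $\sup|h'|$, respectively.
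\end{theorem}

\begin{remark}
The exponent suggested in~\cite{FK} is thus correct precisely for $m\ge73$. When $m$ is so large that $\sigma_4>\frac12$, the upper bound in Theorem~\ref{main} also follows from standard martingale estimates, and what is new is the leading term and Theorem~\ref{local}. When $\sigma_4<\frac12$, the bound lies below the pathwise scale $\sqrt n$; for instance, $\kappa\approx0.211$ at $m=73$. We have not determined whether the limit in (b) can vanish at the two phases $\omega$ with $\Re(\mu_4\omega)=0$. So for $m\ge73$ the matching lower bound is proved only for $\omega_n$ bounded away from those two points.
\end{remark}

The idea of the upper bound is to replace the largest subtree of the root by its approximation first. This step is a contraction, and it supplies a smooth independent summand. Against that summand the other subtrees can be replaced at cost $O(n^\kappa)$.

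Section~\ref{s:smooth} establishes the necessary smoothness and Section~\ref{s:upper} proves the upper bound. Section~\ref{s:beta} treats $\beta$, and Section~\ref{s:lead} finds the leading terms. Two finite calculations are used, in Lemmas~\ref{roots} and~\ref{nonzero}; the data for both are displayed.

\section{Proofs}

Constants $C,c>0$ may depend on $m$ and $p$. We begin with the roots.

\begin{lemma}\label{roots}
The roots of $\phi$ are simple, and $\sigma>\sigma_4>\Re\lambda_6$. Moreover $\sigma+\sigma_4<1$ for $m\le72$, and $\sigma+\sigma_4>1$ for $m\ge73$.
\end{lemma}

\begin{proof}
The real roots are $1$ and, for odd $m$, $-m-1$; both are simple. On the upper half-plane let $F(z):=\sum_{j=1}^{m-1}\operatorname{Log}(z+j)-\ln m!$, so that $\Im F'<0$. The set $\{\Re F=0\}$ is the graph of a smooth function $y_m>0$ on $(-m-1,1)$. Put $\vartheta_m(x):=\Im F(x+iy_m(x))$. From $i\vartheta_m'=(1+iy_m')F'$ we get $\vartheta_m'=|F'|^2/\Im F'<0$, and $\vartheta_m(1-)=0$. The roots in the upper half-plane correspond to $\vartheta_m=2\pi,4\pi,\dots$. This gives the first assertion, with $F(\lambda_2)=2\pi i$ and $F(\lambda_4)=4\pi i$.

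Next, $\vartheta_{m+1}(x)>\vartheta_m(x)$ for $0<x<1$. This is clear if $y_{m+1}(x)\ge y_m(x)$. Otherwise let $\alpha_j>\alpha_j'$ be the arguments of $x+j+iy_m(x)$ and $x+j+iy_{m+1}(x)$. Comparing moduli gives
\[
\sum_{j\le m}\ln\sec\alpha_j'-\sum_{j<m}\ln\sec\alpha_j=\ln\frac{m+1}{m+x}>0 .
\]
By convexity of $\ln\sec$,
\[
\alpha_m'\tan\alpha_m'\ge\ln\sec\alpha_m'>\sum_{j<m}(\ln\sec\alpha_j-\ln\sec\alpha_j')\ge\tan\alpha_m'\sum_{j<m}(\alpha_j-\alpha_j'),
\]
which is the claim.

Finally, consider the approximations
\[
\begin{array}{c|cc}
m&\lambda_2&\lambda_4\\\hline
72&0.7893+1.6429i&0.2028+3.3483i\\
73&0.7914+1.6371i&0.2110+3.3367i
\end{array}
\]
At each listed point $F$ is within $10^{-3}$ of its target value and $|F'|>3$, while $|F''|<1$ nearby. By Rouch\'e's theorem the entries are correct to within $5\cdot10^{-4}$. Monotonicity in $m$ now gives $\sigma<0.79$ and $\sigma_4<0.21$ for $m\le72$, and the reverse inequalities for $m\ge73$.
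\end{proof}

We next recall the martingale decomposition of~\cite{CP}, in the form we need. A nonfull node with $i-1$ keys has \emph{type} $i$ and contains $i$ \emph{gaps}. The $k$th key falls into one of the $k$ existing gaps, chosen uniformly. Let $\cF_k$ be generated by the first $k$ insertions.

For functions $g$ on $\{1,\dots,m-1\}$ consider the operator $g\mapsto i(g(i+1)-g(i))$, with the convention $g(m):=mg(1)$. Substitution shows that it has right and left eigenvectors
\[
u_j(i):=\gamma_{i-1}(\lambda_j),\qquad w_j(i):=\frac1{(\lambda_j+i)u_j(i)}=\frac1{\lambda_j}\Bigl(\frac1{u_j(i)}-\frac1{u_j(i+1)}\Bigr)
\]
for the eigenvalue $\lambda_j$. Since $\sum_iw_j(i)u_j(i)=\phi'(\lambda_j)/m!$,
\begin{equation}\label{expand}
g=\sum_j\Bigl(\frac{m!}{\phi'(\lambda_j)}\sum_iw_j(i)g(i)\Bigr)u_j,\qquad\text{and in particular}\qquad\frac m{m-1}=\sum_jc_ju_j .
\end{equation}
Let $Z_n^{(j)}$ be the sum of $u_j(\text{type})$ over the nonfull nodes. Then $Z_n^{(1)}=n+1$ and $c_1=1/H$. There are $(X_n-1)/m$ full nodes, so \eqref{expand} gives
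\[
W_n:=V_n+\frac1{m-1}=\sum_{j\ge2}c_jZ_n^{(j)} .
\]
The eigenvector property says that the variables $\xi_k^{(j)}:=Z_k^{(j)}-(1+\lambda_j/k)Z_{k-1}^{(j)}$ are martingale differences. They are uniformly bounded. With $\gamma_{k,n}(z):=\prod_{l=k+1}^n(1+z/l)$ we have
\[
Z_n^{(j)}=\gamma_n(\lambda_j)+\sum_{k=1}^n\gamma_{k,n}(\lambda_j)\xi_k^{(j)},\qquad|\gamma_{k,n}(\lambda_j)|\le C(n/k)^{\Re\lambda_j}.
\]
The amplitude is $\Lambda=\mu_2\bigl(1+\sum_{k\ge1}\xi_k^{(2)}/\gamma_k(\lambda_2)\bigr)$. It has all moments, since $\sigma>\frac12$.

Put $\hW_n:=2\Re[\Gamma(1+\lambda_2)\gamma_n(\lambda_2)\Lambda]$, so that $\|\hW_n-\hV_n\|_p=O(n^{\sigma-1})$. Suppressing the dependence on $n$, write
\[
R:=W_n-\hW_n=\E R+\sum_{k\ge1}\eta_k,\qquad
\eta_k:=\begin{cases}\sum_{j\ge4}c_j\gamma_{k,n}(\lambda_j)\xi_k^{(j)},&k\le n,\\[2pt]
-2\Re[c_2\xi_k^{(2)}/\gamma_{n,k}(\lambda_2)],&k>n.\end{cases}
\]
Here
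\begin{equation}\label{mean}
\E R=\sum_{j\ge4}c_j\gamma_n(\lambda_j)=2\Re[\mu_4n^{\lambda_4}]+o(n^{\sigma_4}).
\end{equation}
Also $|\eta_k|\le Cb_k$, where $b_k:=(n/k)^{\sigma_4}$ for $k\le n$ and $b_k:=(n/k)^\sigma$ for $k>n$. Hence $\|R\|_2=o(n^\sigma)$. Since $\sigma+\sigma_4\ne1$,
\begin{equation}\label{sum}
\sum_{k\ge1}b_kk^{-\sigma}=O(n^\kappa).
\end{equation}
This sum is the source of the exponent. Note that $0<\kappa<\sigma$.

Splitting at the root gives, for $n\ge m-1$,
\begin{equation}\label{rec}
W_n\eqinlaw\sum_{k=1}^mW_{J_k}^{(k)}.
\end{equation}
Here $\mathbf J$ is uniform over the $m$-tuples of nonnegative integers with sum $n-m+1$, and the $W^{(k)}$ are copies of $W$, independent of each other and of $\mathbf J$. We can couple $\mathbf J$ and $\mathbf S$ so that
\begin{equation}\label{JS}
|J_k-nS_k|\le2m,\qquad\text{and hence}\qquad|J_k^{\lambda_2}-(nS_k)^{\lambda_2}|\le C
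\end{equation}
(compare~\cite{J20}). To do so, take independent uniform variables $U_1,\dots,U_{m-1}$ and sample from $\{1,\dots,n\}$ without replacement, choosing at step $i$ the $\lceil(n-i+1)U_i\rceil$th smallest remaining number. That number is within $m-1$ of $nU_i$. Now pass to order statistics and spacings.

\subsection{Smoothness of the fixed point}\label{s:smooth}

Let $D$ be the second largest of $S_1,\dots,S_m$. Then $\Pr[D\le x]\le m!\,x^{m-1}$.

Leckey's theorem~\cite[Theorem~3.1 of the main results section, conditions (A1)--(A5)]{Le} gives a Schwartz density for a solution of an equation such as \eqref{fix} under the following conditions. The solution has all moments and is not supported on a line. The moduli of the coefficients lie in $(0,1)$, the largest is bounded below by a positive constant, and the second largest is at most $x$ with probability $O(x^\nu)$ for some $\nu>0$. These conditions hold here, because $\max S_k\ge1/m$ and the support of $\Lambda$ is $\mathbb C$~\cite[Theorem~1]{CLP}. Consequently the marginal densities $f_\zeta$ form a bounded subset of the Schwartz space and depend continuously on $\zeta$.

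The next lemma rests on the fact that convolution improves the integrability of $f'/f$; see Bobkov~\cite{Bo} for general results. The inequalities in the proof go back to Glaeser and to Lions and Villani.

\begin{lemma}\label{score}
For every $p<\infty$ we have $\sup_\zeta I_p(Y_\zeta)<\infty$. Thus $I_p(\hV_n)\le Cn^{-\sigma}$.
\end{lemma}

\begin{proof}
A smooth density has derivative zero wherever it vanishes. By H\"older's inequality, $I_p^p=\int_{f>0}|f'|^pf^{1-p}$ is convex under mixtures. In particular, adding an independent variable does not increase $I_p$.

Let $f=f_\zeta$ and $M(x):=\sup_{|y-x|\le1}|f''(y)|$. Taylor's formula gives $0\le f-r|f'|+r^2M/2$ for $0<r\le1$. Taking $r^2=f/(f+M)$ yields $f'^2/f\le\frac94(f+M)$, which settles $p=2$.

Now let $G_1,G_2$ be independent with Schwartz densities $f_1,f_2$, let $f=f_1*f_2$, and let $p\ge2$. Since $f''=f_1'*f_2'$, H\"older's inequality gives $\int|f''|^pf^{1-p}\le I_p(G_1)^pI_p(G_2)^p$. Put $g=f+\epsilon$ and $Q=\int|f'|^{2p}g^{1-2p}<\infty$. Integration by parts gives
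\[
(2p-2)Q=(2p-1)\int|f'|^{2p-2}f''g^{2-2p}\le(2p-1)\,Q^{1-1/p}\Bigl(\int|f''|^pg^{1-p}\Bigr)^{1/p}.
\]
Letting $\epsilon\downarrow0$, we obtain $I_{2p}(G_1+G_2)^2\le\frac32I_p(G_1)I_p(G_2)$. So, if $p$ is a power of $2$, a sum of $p$ independent variables $G_i$ with Schwartz densities has $I_p\le C\max_iI_2(G_i)$.

Apply \eqref{fix} $2p$ times, first to $\Lambda$ and then always to the term with the largest spacing among those just created. Given all the spacings, $Y_\zeta$ becomes a sum of independent variables of the form $L^\sigma Y_{\zeta'}$. Round $i$ leaves behind a term with $L\ge m^{-2p}D_i$, where $D_1,\dots,D_{2p}$ are independent copies of $D$. Let $D_*$ be the $p$th largest of these. The conditional law of $Y_\zeta$ has $I_p\le CD_*^{-\sigma}$, and $\Pr[D_*\le x]\le Cx^{p+1}$. By convexity, $I_p(Y_\zeta)^p\le C\,\E D_*^{-p\sigma}<\infty$.
\end{proof}

\subsection{$d_p$ bounds}\label{s:upper}

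Since $d_p$ increases with $p$, we assume $p\ge2$ in this subsection. We use two general facts. The first is a case of the Benamou--Brenier description of transport (see~\cite[Chapter~8]{AGS}). The second is a form of the pointwise Sobolev inequality (see~\cite{Ha}).

\begin{lemma}\label{flow}
For real $B,R\in L^p$,
\[
d_p(B,B+R)\le\int_0^1\bigl\|\E[R\mid B+\theta R]\bigr\|_p\,d\theta .
\]
\end{lemma}

\begin{proof}
Add to $B$ an independent centered normal variable of variance $\epsilon$. This does not increase the right side. The distribution function $F_\theta(x)$ of $B+\theta R$ is now $C^1$ in $(\theta,x)$, with $\partial_xF_\theta>0$ and $\partial_\theta F_\theta=-v_\theta\,\partial_xF_\theta$, where $v_\theta(x)=\E[R\mid B+\theta R=x]$. The quantile functions therefore satisfy $\partial_\theta Q_\theta=v_\theta(Q_\theta)$. Integrate in $\theta$, apply Minkowski's inequality in $L^p(0,1)$, and let $\epsilon\downarrow0$.
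\end{proof}

\begin{lemma}\label{point}
Let $G$ have a Schwartz density $f$ with $I_p(G)<\infty$. There is a function $\Psi\ge0$ such that $\|\Psi(G)\|_p\le CI_p(G)$ and
\[
|f(x)-f(y)|\le|x-y|\bigl(\Psi(x)f(x)+\Psi(y)f(y)\bigr).
\]
\end{lemma}

\begin{proof}
Approximation by $(f+\epsilon)^{1/p}$ shows that $u:=f^{1/p}$ is locally absolutely continuous, with $\|u'\|_{L^p}=I_p(G)/p$. Let $u^*$ be the uncentered Hardy--Littlewood maximal function of $u'$. If $f(x)>f(y)$, then
\[
f(x)-f(y)\le p\,u(x)^{p-1}(u(x)-u(y))\le p\,u(x)^{p-1}u^*(x)|x-y| .
\]
Take $\Psi=pu^*/u$ on $\{f>0\}$ and $\Psi=0$ elsewhere, and use $\|u^*\|_{L^p}\le C\|u'\|_{L^p}$.
\end{proof}

For $0\le\theta\le1$ put $A=A_\theta:=\hW_n+\theta R$. Then
\begin{equation}\label{A}
A=\E A+\sum_{l\ge1}\sum_{j\ge2}a_{l,j}\,\xi_l^{(j)},\qquad|a_{l,j}|\le C(n/l)^\sigma,
\end{equation}
with deterministic coefficients. As in the Efron--Stein method, we measure the effect of resampling one insertion.

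\begin{lemma}\label{resample}
For each $k\ge1$ there is a variable $A^{(k)}\eqinlaw A$ such that
\[
\E[\eta_k\mid\cF_{k-1},A^{(k)}]=0,\qquad\|A-A^{(k)}\|_p\le C(n/k)^\sigma,
\]
uniformly in $n$, $k$ and $\theta$.
\end{lemma}

\begin{proof}
Grow a second tree that shares the first $k-1$ insertions and makes the $k$th independently. Call a nonfull node \emph{common} if it was present at time $k-1$ and neither $k$th insertion touched it. All other gaps are \emph{private}. The two trees have the same number $P_k\le2m$ of private gaps.

From then on, when the first tree uses a gap of a common node, the second uses the same gap. Otherwise the second uses a uniformly chosen private gap. New gaps and nodes inherit their status. Given the joint past, each tree evolves by the correct rule. Thus, given $\cF_{k-1}$, the whole second process is independent of the $k$th insertion of the first. Define $A^{(k)}$ by \eqref{A} from the martingale differences $\tilde\xi_l^{(j)}$ of the second tree. Only the norm bound remains to be proved.

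The number $P_l$ of private gaps at time $l$ increases by one at the next step with probability $P_l/(l+1)$. The mean of $P_l(P_l+1)\cdots(P_l+r-1)$ is therefore multiplied by $1+r/(l+1)$ at that step. Hence $\|P_l/(l+1)\|_r\le C_r/k$ for all $l\ge k$ and all integers $r\ge1$.

For $l>k$, the difference $\xi_l^{(j)}-\tilde\xi_l^{(j)}$ is the conditionally centered difference of the two increments of $Z^{(j)}$. These increments are bounded, and they agree unless a private gap is used. So the conditional variance of $\xi_l^{(j)}-\tilde\xi_l^{(j)}$ is at most $CP_{l-1}/l$. Burkholder's inequality~\cite[Theorem~2.11]{HH} bounds the $L^p$-norm of a martingale by those of its conditional square function and its largest increment. It gives
\[
\|A-A^{(k)}\|_p\le C(n/k)^\sigma+C\Bigl(\sum_{l>k}(n/l)^{2\sigma}k^{-1}\Bigr)^{1/2}\le C(n/k)^\sigma.\qedhere
\]
\end{proof}

\begin{proposition}\label{smoothed}
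If $G$ has a Schwartz density and is independent of the tree, then for $n\ge1$,
\[
d_p(W_n+G,\hV_n+G)\le Cn^\kappa\bigl(1+n^\sigma I_p(G)\bigr).
\]
\end{proposition}

\begin{proof}
Let $g$ be bounded and measurable with $\|g(A+G)\|_{p/(p-1)}\le1$. Take $G$ independent of both trees of Lemma~\ref{resample}, and let $f$ be its density. By Lemmas~\ref{point} and~\ref{resample},
\begin{align*}
|\E\eta_kg(A+G)|&=\bigl|\E\eta_k\bigl(g(A+G)-g(A^{(k)}+G)\bigr)\bigr|\\
&\le Cb_k\,\E\!\int|g(x)|\,|f(x-A)-f(x-A^{(k)})|\,dx\\
&\le Cb_k\,\E\Bigl[|A-A^{(k)}|\,\Psi(G)\bigl(|g(A+G)|+|g(A^{(k)}+G)|\bigr)\Bigr]\\
&\le Cb_k(n/k)^\sigma I_p(G).
\end{align*}
The last step uses H\"older's inequality and the independence of $G$. Sum over $k$ using \eqref{sum}, and add the contribution of \eqref{mean}. By duality,
\[
\|\E[R\mid A_\theta+G]\|_p\le Cn^\kappa(1+n^\sigma I_p(G)).
\]
Apply Lemma~\ref{flow} with $B=\hW_n+G$, and recall that $\|\hW_n-\hV_n\|_p=O(1)$.
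\end{proof}

We can now prove the upper bound in Theorem~\ref{main}. Let $e_n:=d_p(W_n,\hV_n)$, with $\hV_0:=0$. For $n\ge m$, condition on $\mathbf J$ in \eqref{rec} and put $K:=\max_kJ_k$, so that $n/m^2\le K<n$.

Replace one summand of size $K$ by an independent copy $G$ of $\hV_K$. This costs at most $e_K$ in the metric $d_p$. By Lemma~\ref{score}, $I_p(G)\le Cn^{-\sigma}$. Now replace the other summands, one at a time, by independent copies of $\hV_{J_k}$. Adding an independent variable to both arguments does not increase $d_p$. So each replacement costs $O(n^\kappa)$, by Proposition~\ref{smoothed} (or trivially if $J_k=0$).

Finally, \eqref{fix} and \eqref{JS} give $d_p(\sum_k\hV_{J_k}^{(k)},\hV_n)=O(1)$. Mixing the conditional couplings and using Minkowski's inequality, we arrive at
\[
e_n\le\|e_K\|_p+C_0n^\kappa .
\]
Since $\kappa>0$, we have $\|(K/n)^\kappa\|_p\to\|\max_kS_k^\kappa\|_p<1$. Choose $\rho<1$ and $n_0\ge m$ such that $\|(K/n)^\kappa\|_p\le\rho$ for $n\ge n_0$. Choose $C\ge C_0/(1-\rho)$ such that $e_n\le Cn^\kappa$ for $1\le n<n_0$. By induction,
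\begin{equation}\label{upper}
d_p(W_n,\hV_n)\le Cn^\kappa\qquad(n\ge1).
\end{equation}
As $W_n-V_n$ is constant, the same order holds for $V_n$.

\subsection{The constant $\beta$}\label{s:beta}

In this subsection $27\le m\le72$. By Lemma~\ref{roots}, for $j,l\ge2$ the real part of $\lambda_j+\lambda_l$ equals $2\sigma>1$ if $j,l\in\{2,3\}$, and is less than $1$ otherwise. So \eqref{beta} is well defined.

\begin{lemma}\label{var}
$\Var W_n-\Var\hW_n=\beta n+o(n)$.
\end{lemma}

\begin{proof}
Associate with a sequence $(x_n)$ the function $e^{-t}\sum_nx_n(1-e^{-t})^n$. Then $\gamma_n(\alpha)$ corresponds to $e^{\alpha t}$, and $t^re^{\alpha t}$ corresponds to a sequence that is $O(n^{\Re\alpha}\log^rn)$. Let $a(t)=\sum_{j\ge2}c_je^{\lambda_jt}$ and $b(t)$ correspond to $\E W_n$ and $\E W_n^2$. Squaring \eqref{rec} and passing to generating functions gives
\[
\phi(d/dt)\,b=m!\,(m-1)\,a^2 .
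\]
So $b$ is an exponential polynomial. Its only possible terms with exponent of real part at least $1$ are constant multiples of $e^t$, $e^{2\sigma t}$, $e^{2\lambda_2t}$ and $e^{2\lambda_3t}$.

We compute the coefficient of $e^t$. Since $\phi'(1)=m!H$, the Laplace transform shows that the solution with zero initial data contributes
\[
\frac{m-1}H\sum_{j,l\ge2}\frac{c_jc_l}{1-\lambda_j-\lambda_l}.
\]
The homogeneous solution is determined by $W_{i-1}^2=(\frac m{m-1}-\frac iH)^2$, $1\le i<m$. By \eqref{expand} it contributes
\[
\frac1H\sum_{i=1}^{m-1}\frac{W_{i-1}^2}{i(i+1)}=\frac1H\Bigl(\frac{m-1}{H^2}-\frac1H-\frac m{m-1}\Bigr).
\]
The total is $\beta$. Since $2\sigma-1<1$, it follows that
\[
\E W_n^2-\E\hW_n^2=n^{2\sigma}P(\ln n)+\beta n+o(n)
\]
for a trigonometric polynomial $P$. The estimate $\|R\|_2=o(n^\sigma)$ forces $P=0$. By \eqref{mean}, the squared means differ by $O(n^{\sigma+\sigma_4})=o(n)$.
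\end{proof}

\begin{lemma}\label{nonzero}
$\beta\ne0$.
\end{lemma}

\begin{proof}
We reduce \eqref{beta} modulo a prime $q$, chosen below, for which $k:=m-q$ satisfies $2\le k\le(q-1)/2$. Put $T:=(q-1)/2-k$, so that $q=(2m+2T+1)/3$. Extend the $q$-adic valuation $v$, with $v(q)=1$, to the algebraic numbers. Write $x\equiv y$ if $v(x-y)>0$. We have $v(m!)=1$ and $v(H)=-1$.

Modulo $q$ we have $\phi(z)\equiv\prod_{i<m}(z+i)$. So each root $\lambda$ has a \emph{class} $i\in\{1,\dots,q\}$, defined by $\lambda\equiv-i$. Each class $i<k$ contains two roots, and each other class contains one. We use the identities $\prod_i(\lambda_j+i)=m!$ and $1/c_j=\lambda_j\sum_i(\lambda_j+i)^{-1}$.

In a class $i<k$, the factors $\lambda_j+i$ and $\lambda_j+i+q$ differ by $q$ and have positive valuations with sum $1$. Both valuations are therefore $\frac12$, and $v(c_j)=\frac12$. In a class $i\ge k$ we have $v(\lambda_j+i)=1$, and $v(c_j)=1$ unless $i=q$. Since $\sum_jc_j=m/(m-1)$, the coefficient $c_*$ of class $q$ satisfies $c_*\equiv m/(m-1)$. The root of class $q-1$ is $\lambda_1$, which does not occur in \eqref{beta}.

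We claim that every term of the double sum in \eqref{beta} is $\equiv0$, except the term with both roots in class $q$, which is $\equiv c_*^2$. Granting this,
\[
H\beta\equiv\frac{m^2}{m-1}-\frac m{m-1}=m\not\equiv0 .
\]

Take roots $\lambda,\lambda'\ne1$ of classes $i,i'$. The denominator $1-\lambda-\lambda'$ has valuation $0$ unless $i+i'=q-1$, in which case it equals $q-(\lambda+i)-(\lambda'+i')$. In that case $i$ and $i'$ cannot both be less than $k$. If exactly one is, the denominator has valuation $\frac12$ and the numerator has valuation $\frac32$.

There remains the case $i=k+a$, $i'=k+2T-a$ with $0\le a\le2T$. The numerator then has valuation $2$. By Wilson's theorem,
\[
\frac{\lambda+i}q\equiv\frac{k!}{\prod_{j=1}^{k-1}(j-i)}=(-1)^m\frac{k!\,a!}{(k+a-1)!}\equiv(-1)^mE_a .
\]
Here, because $k\equiv-T-\frac12$, we may take
\[
E_0:=-T-\tfrac12,\qquad E_{a+1}:=\frac{2(a+1)}{2a-2T-1}\,E_a .
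\]
So the denominator has valuation exactly $1$, and the claim holds, provided that
\[
E_a+E_{2T-a}-(-1)^m\not\equiv0\qquad(0\le a\le T).
\]
The table specifies $T$, and hence $q$, for each $m$. It lists the absolute numerators of these $T+1$ rational numbers, written over denominators with no prime factor above $13$.
\begin{center}\small
\begin{tabular}{c|l|l|p{6.6cm}}
$T$&$m$&$q$&numerators\\\hline
0&28, 34, 46, 64, 70&19, 23, 31, 43, 47&2\\
1&27, 33, 45, 63, 69&19, 23, 31, 43, 47&9, 3\\
1&42, 54, 60&29, 37, 41&13, 1\\
2&32, 44, 62, 68&23, 31, 43, 47&121, 8, 11\\
2&41, 53, 59&29, 37, 41&125, 10, 5\\
3&31, 43, 61, 67&23, 31, 43, 47&1029, 126, 63, 21\\
3&40, 52, 58&29, 37, 41&1033, 128, 73, 11\\
4&30, 66&23, 47&32713, 1024, 1525, 629, 163\\
4&39, 51, 57&29, 37, 41&32733, 1026, 1539, 699, 93\\
5&29, 65&23, 47&262207, 32758, 16379, 7139, 2519, 319\\
5&38, 50, 56&29, 37, 41&262235, 32768, 16397, 7181, 2729, 193\\
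6&37, 49, 55&29, 37, 41&4194073, 262158, 131079, 98345, 114855, 7527, 793\\
7&36, 48, 72&29, 37, 53&33554993, 4194304, 6291575, 2883703, 1966573, 2066747, 119227, 1619\\
8&35, 47, 71&29, 37, 53&2147477213, 33554498, 16777249, 54526463, 23069323, 8652167, 2755003, 101473, 26333
\end{tabular}
\end{center}
No numerator is divisible by a prime in its row.
\end{proof}

\subsection{Leading terms}\label{s:lead}

Again let $m\ge27$ be arbitrary. Put $\delta_n:=n^{\kappa-\sigma}$ and
\[
\Delta_n(t):=\E e^{itW_n/n^\sigma}-\E e^{itY_{\zeta_n}} .
\]
We first bound $\Delta_n/\delta_n$ by an integrable function, and then find its limit.

\begin{lemma}\label{decay}
For $|s|\le\pi/m$ we have $\psi_n(s):=|\E e^{isW_n}|\le C\exp(-cn|s|^{1/\sigma})$.
\end{lemma}

\begin{proof}
By \eqref{JS} there is a constant $B\ge m$ with the following property. If $L\ge1$ and $n+1>BL$, then with probability at least $\frac12$ two or more of the $J_k+1$ are at least $L$. At least one always is, since they sum to $n+1$.

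Suppose that $\psi_n(s)\le e^{-a}$ whenever $L\le n+1\le BL$, where $a>0$. Put $\epsilon:=\min(\frac a{B+3m},\frac1{3m})$. We claim that
\begin{equation}\label{ind}
\psi_n(s)\le\exp\Bigl(-\epsilon\Bigl(\frac{n+1}L+3m\Bigr)\Bigr)\qquad(n+1\ge L).
\end{equation}
This holds for $n+1\le BL$. For larger $n$ use induction and the bound $\psi_n\le\E\prod_k\psi_{J_k}$. If exactly $r$ of the $J_k+1$ are at least $L$, the product is at most $\exp(-\epsilon(\frac{n+1}L-m+3mr))$. Its ratio to the right side of \eqref{ind} is at most $e^{\epsilon m}$ for $r=1$, and at most $e^{-2\epsilon m}$ for $r\ge2$. Since $e^y+e^{-2y}\le2$ on $[0,\frac13]$, the claim follows.

It remains to choose $L$. Take $t_0$ such that $|\E e^{itY_\zeta}|\le\frac14$ for all $\zeta$ and $|t|\ge t_0$. For small $s\ne0$ let $L:=(2t_0/|s|)^{1/\sigma}$. By \eqref{upper}, for $L\le n+1\le BL$,
\[
\psi_n(s)\le\tfrac14+C|s|^{1-\kappa/\sigma}.
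\]
This is at most $\frac12$ when $|s|\le s_0$, for a suitable $s_0>0$.

For $s_0\le|s|\le\pi/m$ let $L:=2m-1$. If $n+1\ge L$, the full nodes can form a path of $\lfloor n/(m-1)\rfloor$ nodes. They can also form a path with one node fewer, the remaining keys being spread over the children of its last node. So $X_n$ takes two values differing by $m$, and $\psi_n(s)<1$. Compactness gives a uniform $a>0$ for $L\le n+1\le BL$.

In both cases \eqref{ind} proves the lemma for $n+1\ge L$, and for smaller $n$ it is trivial.
\end{proof}

\begin{lemma}\label{dom}
For $|t|\le\pi n^\sigma/m$ we have $|\Delta_n(t)|\le C\delta_n|t|(1+|t|)^{-4}$.
\end{lemma}

\begin{proof}
Use \eqref{fix} and \eqref{rec} with the coupling \eqref{JS}. Given $(\mathbf J,\mathbf S)$, both characteristic functions are products of $m$ factors. By \eqref{upper} and \eqref{JS}, corresponding factors differ by at most $C\delta_n|t|$. By Lemma~\ref{decay} and the smoothness of $f_\zeta$, both $k$th factors are at most $C(1+|t|S_k^\sigma)^{-4}$ in modulus.

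Write the difference of the products as a telescoping sum. Each term retains a factor belonging to one of the two largest spacings. Hence $|\Delta_n(t)|\le C\delta_n|t|(1+|t|)^{-4}\,\E D^{-4\sigma}$, and the expectation is finite.
\end{proof}

From now on, $n\to\infty$ along a sequence with $(\zeta_n,\omega_n)\to(\zeta,\omega)$. For $m\le72$ put $\chi(t):=\frac12\beta it\,\E e^{itY_\zeta}$. Then in both ranges of $m$, the function $h$ is the inverse Fourier transform of $\chi$.

\begin{lemma}\label{limit}
For $m\ge73$ the limit \eqref{chi} exists. For all $m\ge27$ and all real $t$, we have $\Delta_n(t)/\delta_n\to it\chi(t)$.
\end{lemma}

\begin{proof}
Fix $t$, on which constants may now depend, and let $s=t/n^\sigma$. Then
\[
\Delta_n(t)=is\int_0^1\E[Re^{isA_\theta}]\,d\theta+O(1/n),
\]
and $1/n=o(\delta_n)$. We must show that $n^{-\kappa}$ times the integral tends to $\chi(t)$. All estimates below are uniform in $\theta$. We have $e^{isA}\to e^{itY_\zeta}$ in $L^2$. By Lemma~\ref{resample},
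\begin{equation}\label{term}
\E[\eta_ke^{isA}]=\E\bigl[\eta_k(e^{isA}-e^{isA^{(k)}})\bigr]=O(b_kk^{-\sigma}).
\end{equation}

\emph{The case $m\ge73$.} For fixed $\ell$, the terms \eqref{term} with $k>\ell$ sum to at most $C(n^{\sigma_4}\ell^{1-\sigma-\sigma_4}+n^{1-\sigma})$ in modulus. Also
\[
n^{-\sigma_4}\,\E[R\mid\cF_\ell]=n^{-\sigma_4}\sum_{j\ge4}c_j\gamma_{\ell,n}(\lambda_j)Z_\ell^{(j)}\to2\Re(\mu_4\omega M_\ell)
\]
boundedly. Writing $\chi_\ell(t)$ for the expectation in \eqref{chi}, we get
\[
\limsup_n\bigl|n^{-\sigma_4}\E[Re^{isA}]-\chi_\ell(t)\bigr|\le C\ell^{1-\sigma-\sigma_4}.
\]
The right side tends to $0$ as $\ell\to\infty$. So $(\chi_\ell(t))$ is a Cauchy sequence, and both assertions follow.

\emph{The case $m\le72$.} Let $n$ and $k$ both tend to infinity. In \eqref{term} we may replace $e^{isA}-e^{isA^{(k)}}$ by $is(A-A^{(k)})e^{isA}$, with error $O(b_kk^{-2\sigma})$. We may then replace $e^{isA}$ by $\Phi_k:=\E[e^{itY_\zeta}\mid\cF_{k-1}]$, with error $o(b_kk^{-\sigma})$, because $\|e^{isA}-\Phi_k\|_2\to0$. The term containing $A^{(k)}$ now has mean zero. Thus
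\[
\E[\eta_ke^{isA}]=is\,\E[\Gamma_k\Phi_k]+o(b_kk^{-\sigma}),\qquad\Gamma_k:=\E[\eta_kA\mid\cF_{k-1}].
\]
By \eqref{A}, $\Gamma_k$ is a linear combination of the variables $\E[\xi_k^{(j)}\xi_k^{(l)}\mid\cF_{k-1}]$, with deterministic coefficients of size $O(b_k(n/k)^\sigma)$. These variables are fixed polynomials in the proportions of gaps of each type. The proportions are linear functions of $(Z_{k-1}^{(j)}/k)_j$, which tends in probability to $(1,0,\dots,0)$. Hence $\|\Gamma_k-\E\Gamma_k\|_1=o(b_k(n/k)^\sigma)$, and
\[
\E[\eta_ke^{isA}]=is\,\E[\eta_kA]\,\E e^{itY_\zeta}+o(b_kk^{-\sigma}).
\]
The mean $\E R$, and any fixed number of initial terms, contribute $O(n^{\sigma_4})=o(n^\kappa)$. Summing with the help of \eqref{sum} gives
\[
\E[Re^{isA_\theta}]=is\Cov(R,A_\theta)\,\E e^{itY_\zeta}+o(n^{1-\sigma}).
\]
Finally, $2\int_0^1\Cov(R,A_\theta)\,d\theta=\Var W_n-\Var\hW_n$, and Lemma~\ref{var} applies.
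\end{proof}

We now complete the proofs of Theorems~\ref{main} and~\ref{local}. Lemmas~\ref{dom} and~\ref{limit} give $|\chi(t)|\le C(1+|t|)^{-4}$ for $t\ne0$. So $h$ is $C^1$, and $h$ and $h'$ vanish at infinity.

\emph{Point probabilities.} We have $X_n\equiv1\pmod m$. Apply Fourier inversion on this lattice, and then dominated convergence. Uniformly in $k\equiv1\pmod m$,
\begin{equation}\label{llt}
\frac{n^\sigma}m\Pr[X_n=k]=f_{\zeta_n}(x)-\delta_nh'(x)+o(\delta_n),\qquad x=\frac{k-(n+1)/H}{n^\sigma}.
\end{equation}
The shift between $V_n$ and $W_n$ contributes only $O(n^{-\sigma})=o(\delta_n)$.

\emph{Distribution functions.} Let $\Xi$ be an independent variable with density proportional to $x^{-4}\sin^4(\pi x/(4m))$. It is integrable, and its characteristic function vanishes outside $[-\pi/m,\pi/m]$. By \eqref{llt} and the boundedness of the $f_\zeta$, both $W_n$ and $\hV_n$ give mass $O((1+L)n^{-\sigma})$ to any interval of length $L$. Adding $\Xi$ therefore changes their distribution functions by $O(n^{-\sigma})$. Fourier inversion for the smoothed variables, with Lemmas~\ref{dom} and~\ref{limit}, gives
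\begin{equation}\label{cdf}
\Pr[V_n\le n^\sigma x]=\Pr[Y_{\zeta_n}\le x]-\delta_nh(x)+o(\delta_n)
\end{equation}
uniformly in $x$. Equations \eqref{llt} and \eqref{cdf} yield the limits in Theorem~\ref{local}. They also yield its $O$-bounds, because every sequence of phases has a convergent subsequence.

\emph{Quantiles.} Let $Q_n$, $\widehat Q_n$ and $Q$ be the quantile functions of $V_n/n^\sigma$, $Y_{\zeta_n}$ and $Y_\zeta$. For almost every $u\in(0,1)$, the point $x=Q(u)$ satisfies $f_\zeta(x)>0$, and then $\widehat Q_n(u)\to x$. For each real $a$, \eqref{cdf} gives
\[
\Pr\bigl[V_n/n^\sigma\le\widehat Q_n(u)+a\delta_n\bigr]=u+\delta_n\bigl(af_\zeta(x)-h(x)+o(1)\bigr).
\]
Hence $(Q_n-\widehat Q_n)/\delta_n\to(h/f_\zeta)\circ Q$ almost everywhere. The quantile coupling is optimal for every exponent, so by \eqref{upper} this sequence is bounded in $L^{2p}(0,1)$. It therefore converges in $L^p(0,1)$, and
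\begin{equation}\label{final}
n^{-\kappa}d_p(V_n,\hV_n)\to\|(h/f_\zeta)(Y_\zeta)\|_p .
\end{equation}

For $m\le72$ the limit is $\frac12|\beta|I_p(Y_\zeta)$. It is positive by Lemma~\ref{nonzero}, since a density cannot be constant. As $\zeta'\to\zeta$, the function $f_{\zeta'}'/f_{\zeta'}$ composed with the quantile function of $Y_{\zeta'}$ converges almost everywhere, and by Lemma~\ref{score} it is bounded in $L^{2p}(0,1)$. So $I_p(Y_\zeta)$ is continuous in $\zeta$. Part~(a) of Theorem~\ref{main} now follows from \eqref{final} by passing to subsequences.

For $m\ge73$, combine \eqref{final} with $d_p(V_n,\hV_n)\ge|\E V_n-\E\hV_n|$ and \eqref{mean} to obtain part~(b). Here $\mu_4\ne0$, and every point of the unit circle is a limit point of $(\omega_n)$. So the limit in (b) is positive along some sequence.

Thus for every $m\ge27$ there is a sequence along which $h\not\equiv0$, and then also $h'\not\equiv0$. None of the $O$-bounds in Theorems~\ref{main} and~\ref{local} can therefore be replaced by $o$. \qed

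\end{document}
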